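# On the universality of the blowup law in the Keller-Segel model of chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial blowup for the reduced Keller-Segel equations in the plane. All such solutions are known to contract by the same law up to a factor $1+o(1)$. We prove that, once a single length is fixed, the law is universal up to a relative error $O((T-t)|\ln(T-t)|^{-3/4})$, and that this error is optimal. More generally, the scales of two different solutions have ratio $1+(C+o(1))(T-t)^{k-1}|\ln(T-t)|^{-H_k/2}$, where $C\neq0$, $k\ge1$ is an integer and $H_k$ is the $k$-th harmonic number. Every $k$ occurs.

## 1. Introduction

This paper concerns the rate at which an aggregate of chemotactic organisms contracts. When cells climb the gradient of a signal that they produce themselves, attraction can overcome diffusion and make the density infinite in finite time. If the signal diffuses fast, the model of Keller and Segel [KS] reduces to

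$$\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\qquad -\Delta c=\rho\qquad\text{on }\mathbb R^2,\tag{1.1}$$

where $c$ is the Newtonian potential of $\rho$. Three properties of (1.1) govern the blowup.

- The mass $M=\int\rho\,dx$ is conserved.
- If $\rho$ is a solution and $\mu>0$, then so is $\rho^\mu(x,t)=\mu^{-2}\rho\big(x/\mu,\;T-(T-t)/\mu^2\big)$.
- The function $R(x)=8(1+|x|^2)^{-2}$ is a static solution of mass $8\pi$.

We call a radial solution with nonnegative integrable initial datum and $M>8\pi$ a *collapse*. It blows up in finite time [We]. Between the initial and blowup times it is positive and smooth with bounded derivatives, and it depends continuously on its datum in $L^1$ [BC, Section 3]. We translate time so that all collapses blow up at the same time $T$, and define the scale by

$$\lambda(t)=\big(8/\rho(0,t)\big)^{1/2}.$$

The first collapses with a known scale were found by Herrero and Velázquez [HV1]; see also [Ve]. Dejak, Egli, Lushnikov and Sigal [DELS] gave a formal derivation of a contraction law near $R$, supported by linear estimates. Formal logarithmic corrections were computed in [Lu, DLV]. Raphaël and Schweyer [RS] proved radial stability. Collot, Ghoul, Masmoudi and Nguyen [CGMN1] obtained the sharp law and nonradial stability, and Mizoguchi [Mi] showed that this law holds for every collapse. We use the last result in the form given by Buseghin and Collot.

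**Theorem A** ([Mi]; [BC, Theorem 1.7]). *Every collapse can be written as $\rho=\tilde\lambda^{-2}R(x/\tilde\lambda)+\tilde\rho$, where*

$$\tilde\lambda(t)=2e^{-1-\gamma/2}\sqrt{T-t}\;e^{-\sqrt{|\ln(T-t)|/2}}\,(1+o(1)),\tag{1.2}$$

*$\tilde\lambda^2\|\tilde\rho\|_\infty\to0$ as $t\to T$, and $\sup_t\|\tilde\rho\|_{L^1(|x|<r)}\to0$ as $r\to0$. Here $\gamma$ is Euler's constant.*

In particular $\lambda\sim\tilde\lambda$. The formal law of [DELS] has an additional factor $|\ln(T-t)|^{1/4}$, which is absent from (1.2).

Theorem A leaves open how much of the factor $1+o(1)$ depends on the initial datum. We answer this question. Fix one collapse $\rho_*$, for instance the one with datum $2R$, and write its scale as $\Lambda(T-t)$.

**Theorem 1.1.** *For every collapse there is a unique $\mu>0$ such that*

$$\lambda(t)=\mu\,\Lambda\Big(\frac{T-t}{\mu^2}\Big)\Big(1+O\big((T-t)\,|\ln(T-t)|^{-3/4}\big)\Big).\tag{1.3}$$

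*The error is optimal: there is no function $\Lambda$ for which every collapse satisfies (1.3), for some $\mu$, with $o$ in place of $O$.*

The error in (1.3) is smaller than every power of $|\ln(T-t)|^{-1}$, and than every power of the adiabatic parameter $\lambda^2/(T-t)$. All corrections of these sizes therefore depend on the datum through $\mu$ alone.

Theorem 1.1 follows from a classification of the ways in which two collapses can differ. Let $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$.

**Theorem 1.2.** *Let $\rho_1\neq\rho_2$ be collapses. There are an integer $k\ge1$ and a constant $C\ne0$ such that*

$$\frac{\lambda_2(t)}{\lambda_1(t)}-1\sim C\,(T-t)^{k-1}\,|\ln(T-t)|^{-H_k/2}\qquad(t\to T).\tag{1.4}$$

*For every fixed $X$,*

$$\sup_{|x|^2\le X(T-t)}\frac{|\rho_2-\rho_1|}{\rho_1(0,t)}=O\big((T-t)^{k-1}|\ln(T-t)|^{-H_k/2}\big).\tag{1.5}$$

*Conversely, for every $\rho_1$ and every $k\ge1$ there is a collapse $\rho_2$ satisfying (1.4).*

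Thus a collapse is determined by its central density, even if that density is known only up to errors that vanish to infinite order at $T$. Our results are restricted to radial solutions. They use Theorem A as an input, and they do not give a closed formula for $\Lambda$.

We now describe the method. The difference of the two mass functions, integrated once in $|x|^2$, solves a planar heat equation with a drift. The drift is monotone, and it acts like a small absorbing hole of radius $\lambda$. Monotonicity shows that one Laguerre mode dominates at the parabolic scale. Two moment identities, one of them with a logarithmic test function, then give the amplitude of this mode.

Several ideas come from earlier work.

- The use of a non-explicit solution as a sharp profile is due to Fermanian Kammerer and Zaag [FZ] and to Nguyen and Zaag [NZ], for type I blowup of the semilinear heat equation. In our problem the blowup is of type II and the linearized operator has a singular limit.
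- The dominant mode argument follows [FK, MZ]. Zero numbers were used to exclude superexponential decay in [HV2].
- The spectrum of the linearization of (1.1) at a frozen scale was studied in [DLOS, CGMN2]. The harmonic numbers arise from the same matching of a logarithm at the origin, although we do not use those results.

Section 2 derives the linear equation and Section 3 gives its general properties. Section 4 estimates the deviation of one collapse from the static profile. Section 5 proves (1.4) when one mode dominates. Section 6 constructs each mode and shows that some mode always dominates. Section 7 completes the proofs. The appendices contain local parabolic estimates and a computation with Laguerre polynomials.

We write $f\lesssim g$ if $f\le Cg$ for all times close to $T$, and $f\asymp g$ if $f\lesssim g\lesssim f$. We write $f\sim g$ if $f/g\to1$. Constants may depend on the solutions, on $k$, and on an arbitrary fixed number $X\geq1$.

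## 2. Parametrization of Solutions

Let $\rho$ be a collapse. With $z=|x|^2$, set

$$v(z,t)=\frac1{2\pi}\int_{|x|^2\le z}\rho\,dx-4,\qquad V=\int_0^z v\,dz',\qquad q=(zv)_z+\tfrac14v^2,\qquad p=\lambda^2 .$$

Then $v_z=\rho/2>0$, $v(0,t)=-4$ and $v_z(0,t)=4/p$. Also $|v|\le K$ for a constant $K$ depending only on $M$. The partial mass $m=v+4$ solves $m_t=4zm_{zz}+2mm_z$, so that

$$v_t=4q_z,\qquad V_t=4q=4(zV_z)_z+V_z^2.\tag{2.1}$$

The function $q$ vanishes on the static solutions $v=-4p/(p+z)$.

Take two collapses, possibly equal, and put $\bar v=(v_1+v_2)/2$ and $W=V_1-V_2$. By (2.1), $W$ solves

$$f_t=4(zf_z)_z+2\bar v f_z,\qquad f=f_z=0\ \text{ at }z=0.\tag{2.2}$$

When $\rho_1=\rho_2$, the function $q$ solves the same equation. All solutions of (2.2) that we consider are smooth. They and their derivatives grow at most polynomially in $z$, locally uniformly in $t<T$.

The scales are recovered from the *flux* $B=p_1p_2f_{zz}(0,t)$:

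$$B=4(p_2-p_1)\ \text{ if }f=W,\qquad B=-\frac{dp}{dt}\ \text{ if }f=q.\tag{2.3}$$

On $\mathbb R^2$, equation (2.2) reads $f_t=\Delta f+\bar v|x|^{-2}x\cdot\nabla f$. As a radial function on $\mathbb R^6$, $g=f/z^2$ solves

$$g_t=\Delta g+\frac{\bar v+4}{z}\,(x\cdot\nabla g+4g),\tag{2.4}$$

whose coefficients are smooth for $t<T$. We use two known results.

**Backward uniqueness** [ESS]. Suppose that $|f_t-\Delta f|\le C(|f|+|\nabla f|)$ and $|f|\le Ce^{C|x|^2}$ on $\{|x|>r\}\times[t_0,t_1]$. If $f(\cdot,t_1)=0$ for $|x|>r$, then $f=0$ on this set. Since $r>0$ is arbitrary, a nonzero solution of (2.2) does not vanish identically at any time $t<T$.

**Zero number** [An, CP]. Let $g$ be a radial solution of $g_t=\Delta g+U(|x|,t)g$ in a ball, with $U$ bounded and $g\neq0$ on the boundary. After the initial time, the number of its zeros in $|x|$ is finite and nonincreasing, and it drops whenever there is a multiple zero. This applies to (2.4), because a smooth positive factor removes the drift.

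Finally, we introduce

$$s=T-t,\qquad\sigma=-\ln s,\qquad \xi=\frac z{4s},\qquad\nu=\frac p{4s},\qquad L=\ln\frac1\nu .$$

A prime denotes $d/d\sigma$, and $f_t$ is always taken at fixed $z$. Equation (2.2) becomes

$$f_\sigma=\mathcal Af+\tfrac12\bar vf_\xi,\qquad\mathcal A=\xi\partial_\xi^2+(1-\xi)\partial_\xi.\tag{2.5}$$

Let $\langle f,g\rangle=\int_0^\infty fg\,e^{-\xi}d\xi$, with norm $\|\cdot\|$. The Laguerre polynomials $\ell_j$ form an orthonormal basis, with $\ell_j(0)=1$ and $\mathcal A\ell_j=-j\ell_j$. We write

$$D(f)=\int_0^\infty\xi f_\xi^2e^{-\xi}d\xi=\sum_j j\langle f,\ell_j\rangle^2,\qquad\mathcal N=D(f)/\|f\|^2 .$$

Theorem A gives

$$L=\sqrt{2\sigma}+2+\gamma+o(1),\qquad p\|\rho\|_\infty\lesssim1,\qquad v\to0\ \text{ locally uniformly in }\xi\in(0,\infty).\tag{2.6}$$

Since $\nu_1\sim\nu_2$, we write $\nu$ for either of them in estimates.

## 3. General Properties of the Linear Equation

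For a large real number $n$, consider the condition

$$|\bar v|\le1/n\quad\text{for }e^{-2n}\le\xi\le n.\tag{$\mathrm H_n$}$$

By (2.6), it holds for each $n$ once $\sigma$ is large. Put $\varepsilon=n^{-1/2}$ and

$$\eta=\min\{1,(2+n^{-1}\ln\xi)_+\},\qquad c_j=\langle f,\eta\ell_j\rangle,\qquad\kappa_J=\|f\|^{-2}\sum_{j\le J}c_j^2 .$$

**Lemma 3.1.** *Let $\bar v$ be nondecreasing in $\xi$ with $|\bar v|\le K$. Let $f\ne0$ solve (2.2), and fix $J\ge0$. There is $C=C(J,K)\ge1$ such that, if $n$ is large, then whenever $(\mathrm H_n)$ holds and $j\le J$,*

$$|c_j-\langle f,\ell_j\rangle|\le C\varepsilon\|f\|,\qquad|c_j'+jc_j|\le C\varepsilon\|f\|\sqrt{1+\mathcal N},\tag{3.1}$$

$$(\ln\|f\|)'\le-(1-C\varepsilon)\mathcal N+C\varepsilon,\qquad(\ln\|f\|)'\le-(J+1)(1-\kappa_J)+C\varepsilon,\tag{3.2}$$

$$\tfrac12\kappa_J'\ge\kappa_J(1-\kappa_J)-C\varepsilon.\tag{3.3}$$

*Proof.* Since $f$ vanishes at $\xi=0$, integration by parts gives

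$$\tfrac12(\|f\|^2)'=-D(f)-\tfrac14\langle\bar v_\xi f,f\rangle+\tfrac14\langle\bar vf,f\rangle .$$

The middle term is nonpositive. By monotonicity, $\bar v\le(1+K\xi)/n$ for all $\xi$. Another integration by parts gives $\langle\xi f,f\rangle\le2\|f\|^2+4D(f)$. This proves the first inequality in (3.2).

From the definition of $\eta$ and from $(\mathrm H_n)$,

$$\|(1-\eta)\ell_j\|^2+D((1-\eta)\ell_j)+\int_0^\infty\bar v^2\eta^2\ell_j^2\,\xi^{-1}e^{-\xi}d\xi\le C/n .$$

Testing (2.5) with $\eta\ell_j=\ell_j-(1-\eta)\ell_j$ and applying the Cauchy-Schwarz inequality gives (3.1).

Let $\Sigma=\|f\|^{-2}\sum_{j\le J}jc_j^2$, so that $0\le\Sigma\le J\kappa_J$. The Laguerre expansion of $D(f)$ gives

$$\mathcal N\ge\Sigma+(J+1)(1-\kappa_J)-C\varepsilon .$$

This yields the second inequality in (3.2).

Finally, we use (3.1), (3.2), the bound $\kappa_J\le1+C\varepsilon$ and $\sqrt{\kappa_J(1+\mathcal N)}\le C(1+\kappa_J\mathcal N)$ to obtain

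$$\tfrac12\kappa_J'\ge(1-C\varepsilon)\kappa_J\mathcal N-\Sigma-C\varepsilon\ge(1-\kappa_J)\big((J+1)\kappa_J-\Sigma\big)-C\varepsilon .$$

Here $C$ may increase from one expression to the next. This implies (3.3). ∎

**Proposition 3.2.** *Let $\bar v$ come from two collapses, and let $f\ne0$ solve (2.2). Either $\|f\|=O(e^{-J\sigma})$ for every $J$, or there is an integer $k\ge0$ such that $a=\langle f,\ell_k\rangle$ satisfies*

$$\frac{\|f-a\ell_k\|}{|a|}=o(1),\qquad\sup_{|h|\le2}\Big|\frac{a(\sigma+h)}{a(\sigma)}-e^{-kh}\Big|=o(1),\qquad\int_\sigma^{\sigma+1}\mathcal N\lesssim1.\tag{3.4}$$

*If, for all large $\sigma_1$, $(\mathrm H_n)$ holds on $[\sigma_1,\infty)$ with $n=\sqrt{\sigma_1}/2$, then both terms $o(1)$ are $O(\sigma^{-1/8})$.*

We say that $f$ has *order* $\infty$ in the first case and order $k$ in the second. In the second case $|a|=e^{-k\sigma+o(\sigma)}$.

*Proof.* Suppose that $(\mathrm H_n)$ holds on $[\sigma_1,\infty)$. By (3.3), $\kappa_J'\ge\kappa_J(1-\kappa_J)$ whenever $4C\varepsilon\le\kappa_J\le1-4C\varepsilon$. Hence either $\kappa_J<4C\varepsilon$ on $[\sigma_1,\infty)$, or $\kappa_J\ge1-4C\varepsilon$ eventually. If $\kappa_J(\sigma_1)\ge\frac12$, the latter bound holds for $\sigma\ge\sigma_1+\ln n$.

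Since $n$ is arbitrary, $\|f\|^{-2}\sum_{j\le J}\langle f,\ell_j\rangle^2$ tends to $0$ or to $1$. If the limit is $0$ for all $J$, then (3.2) gives the first case. Otherwise let $k$ be the least $J$ for which the limit is $1$. For large $n$ and $\sigma_1$, and $\sigma\ge\sigma_1+\ln n$, we then have

$$\kappa_{k-1}\lesssim\varepsilon,\qquad 1-\kappa_k\lesssim\varepsilon,$$

with the convention $\kappa_{-1}=0$. Thus $\|f-a\ell_k\|\lesssim\varepsilon^{1/2}|a|$.

Now $|c_k|\asymp\|f\|$, so (3.1) gives $|(\ln|c_k|)'+k|\lesssim\varepsilon(1+\mathcal N)$. Together with (3.2), this gives

$$\big(\ln(\|f\|/|c_k|)\big)'\le-\tfrac12\mathcal N+k+1 .$$

Integration proves the bound on $\int\mathcal N$. It follows that $a(\sigma+h)/a(\sigma)=e^{-kh}+O(\varepsilon)$. For the last assertion, take $\sigma_1=\sigma/2$. ∎

The following local estimates are proved in Appendix A. We write $Q_X(\sigma)=[0,X]\times[\sigma-X,\sigma]$.

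**Lemma 3.3.** *Let $\bar v$ come from two collapses.*

*(a) Let $g\ge0$ be a Lipschitz subsolution of (2.5) in $Q_{2X}(\sigma)$ that vanishes at $\xi=0$. Then $\sup_{Q_X(\sigma)}g\lesssim\iint_{Q_{2X}(\sigma)}g$. The same holds for nonnegative Lipschitz subsolutions of $g_\sigma=\mathcal Ag$, with no boundary condition.*

*(b) Let $f$ solve (2.2) with $\|f\|\le A(\sigma)$, where $A>0$ changes by a bounded factor on unit intervals. Then $|B|\lesssim A$, and for $\xi\le X$,*

$$|f|\lesssim\frac{A\xi^2}{(\nu+\xi)^2},\qquad|f_\xi|\lesssim\frac{A\xi}{(\nu+\xi)^2},\qquad|sf_t|\lesssim\frac A{\nu+\xi}.$$

*(c) Let $Y$ solve (2.2) with an additional source $F$. Then*

$$|Y(z,t)|\lesssim\frac{z^2}{p^2}\sup\Big(|Y|+\frac{p^3|F|}{z^2}\Big)\qquad\text{for }z\le p=p_1(t),$$

*where the supremum is taken over $[0,4p]\times[t-4p,t]$.*

## 4. Analysis of Fluctuations

In this section we consider one collapse. We write $v=-\dfrac{4\nu}{\nu+\xi}+\tilde v$, so that $\tilde v=O(\xi^2)$ at the origin.

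**Proposition 4.1.** *The function $q$ has order $0$. Moreover,*

$$|\tilde v|\lesssim\frac{\nu\sqrt\sigma\,\xi^2}{(\nu+\xi)^2},\qquad|sv_t|\lesssim\frac{\nu\sqrt\sigma\,\xi}{(\nu+\xi)^2}\qquad(\xi\le X),\tag{4.1}$$

$$|v|\lesssim\nu\sqrt\sigma\,e^{\xi/2}\qquad(\xi\ge1).\tag{4.2}$$

*Proof.* If $q$ had order at least $1$, then $\|q\|\lesssim s^{1/2}$. Lemma 3.3(b) and (2.3) would give $p\lesssim s^{3/2}$, contrary to (2.6). So the order is $0$.

Put $\alpha=\langle q,1\rangle$. Since $q=(\xi v)_\xi+v^2/4$, we have $\alpha=\langle\xi v+v^2/4,1\rangle$, which tends to $0$ by (2.6). By Lemma 3.3(b), $|q|\le C|\alpha|\xi^2/(\nu+\xi)^2$ for $\xi\le X$.

The definition of $q$ is a Riccati equation for $\tilde v$, with integrated form

$$\tilde v(\xi)=\frac\xi{(\nu+\xi)^2}\int_0^\xi\frac{(\nu+y)^2}{y^2}\Big(q-\frac{\tilde v^2}4\Big)dy .$$

Let $\Theta(\xi)=\sup_{y\le\xi}|\tilde v(y)|(\nu+y)^2/y^2$. Then $\Theta(0+)\le C|\alpha|$ and $\Theta\le C|\alpha|+\Theta^2/4$. By continuity,

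$$|\tilde v|\lesssim|\alpha|\,\xi^2/(\nu+\xi)^2\qquad(\xi\le X).\tag{4.3}$$

For $\xi\ge1$ we have $v(1)\le v(\xi)\le\xi^{-1}\big(v(1)+\int_1^\xi|q|\big)$. The Cauchy-Schwarz inequality then gives

$$|v|\lesssim(\nu+|\alpha|)e^{\xi/2}\qquad(\xi\ge1).\tag{4.4}$$

It remains to bound $\alpha$. We compute $I=\langle v,1\rangle$ in two ways. First, $v_\sigma=q_\xi-\xi v_\xi$ gives $I'=I+\frac14\|v\|^2$. Since $I$ is bounded,

$$I(\sigma)=-\frac14\int_\sigma^\infty e^{\sigma-\tau}\|v(\tau)\|^2d\tau.\tag{4.5}$$

Second, $v=\xi^{-1}\int_0^\xi(q-v^2/4)$ gives

$$I=\langle q-v^2/4,\omega\rangle,\qquad\omega(\xi)=e^\xi\int_\xi^\infty e^{-y}\frac{dy}y .$$

Here $\langle1,\omega\rangle=1$ and $0<\omega\lesssim\ln(2+1/\xi)$. By (3.4), $\langle q,\omega\rangle\sim\alpha$.

Using (4.3) for $\xi\le1$, and (4.4) with $v^2\le K^{1/2}|v|^{3/2}$ for $\xi\ge1$, we find

$$\langle v^2,1+\omega\rangle\lesssim\nu\sqrt\sigma+|\alpha|^{3/2}.$$

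By (2.6) and (3.4), the right side grows at most like a constant times $e^{(\tau-\sigma)/2}$ from time $\sigma$ to time $\tau$. So (4.5) gives the same bound for $|I|$. Therefore $|\alpha|\lesssim\nu\sqrt\sigma+|\alpha|^{3/2}$, and hence $|\alpha|\lesssim\nu\sqrt\sigma$.

The proposition now follows from (4.3), (4.4), the identity $sv_t=q_\xi$ and Lemma 3.3(b). ∎

Since $\nu\asymp e^{-\sqrt{2\sigma}}$, estimates (4.1) and (4.2) imply $(\mathrm H_n)$ on $[\sigma_1,\infty)$ with $n=\sqrt{\sigma_1}/2$, for all large $\sigma_1$. From now on we use (3.4) with the rate $O(\sigma^{-1/8})$.

## 5. Relation between Flux and Amplitude, and Blowup Dynamics

Let $f$ be a solution of (2.2) of finite order $k$, with amplitude $a$ and flux $B$. Put

$$\theta=\frac{\xi^2}{(\nu_1+\xi)(\nu_2+\xi)},\qquad S=\tfrac12\bar vf_\xi .$$

Then

$$\tfrac12\bar v=-\xi\theta_\xi/\theta+\tfrac14(\tilde v_1+\tilde v_2),\qquad 0\le\theta_\xi\lesssim\nu/(\nu+\xi)^2.\tag{5.1}$$

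**Lemma 5.1.** *For $\xi\le X$,*

$$|sf_t|\lesssim\sqrt\sigma|a|\theta,\qquad f_\xi=\frac{B\theta}\xi+O(\sqrt\sigma|a|\theta),\qquad S=-B\theta_\xi+O\Big(\frac{\sigma|a|\nu}{\nu+\xi}\Big).\tag{5.2}$$

*Moreover,*

$$\sqrt{2\sigma}\,B=a\,\big(1+O(\sigma^{-1/8})\big).\tag{5.3}$$

*Proof.* *Step 1: the time derivative.* Fix a large $\sigma_0$ and write $s_0=e^{-\sigma_0}$, $a_0=a(\sigma_0)$. In $Q_{2X}(\sigma_0)$, the function $Y=s_0f_t$ solves (2.5) with the source $\frac12s_0\bar v_tf_\xi$. By (4.1) and Lemma 3.3(b), this source is $O\big(\sqrt{\sigma_0}|a_0|\nu/(\nu+\xi)^2\big)$.

Let $\nu_-$ be the minimum of $\nu_1$ and $\nu_2$ over this time interval, so that $\nu_-\asymp\nu$. Put $\beta=\xi/(\nu_-+\xi)$. By (4.1), $-\bar v/2\ge2\nu_-/(\nu_-+\xi)-o(1)$. Hence

$$-\mathcal A\beta-\tfrac12\bar v\beta_\xi=\frac{\nu_-}{(\nu_-+\xi)^2}\Big(\frac{\xi-\nu_-}{\xi+\nu_-}+\xi-\frac{\bar v}2\Big)\ge\frac{\nu_-}{2(\nu_-+\xi)^2}.$$

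So $(|Y|-C\sqrt{\sigma_0}|a_0|\beta)_+$ is a subsolution if $C$ is large. By Lemma 3.3(b), its integral is $O(|a_0|\ln(1/\nu))=O(\sqrt{\sigma_0}|a_0|)$. Lemma 3.3(a) gives $|Y|\lesssim\sqrt{\sigma_0}|a_0|$ in $Q_X(\sigma_0)$.

For $z\le4p$, the source $F=2s_0\bar v_tf_z$ satisfies $p^3|F|/z^2\lesssim\sqrt{\sigma_0}|a_0|$. Lemma 3.3(c) now gives the first estimate in (5.2).

*Step 2: the core.* By (2.2), (5.1), (4.1) and Step 1,

$$\theta\,(\xi f_\xi/\theta)_\xi=sf_t-\tfrac14(\tilde v_1+\tilde v_2)f_\xi=O(\sqrt\sigma|a|\theta).$$

At $\xi=0$, the function $\xi f_\xi/\theta$ equals $\nu_1\nu_2f_{\xi\xi}(0)=B$. This gives the formula for $f_\xi$. Integrating it, we obtain

$$f|_{\xi=1/\sigma}=B\big(\sqrt{2\sigma}+O(\ln\sigma)\big)+O(\sigma^{-1/2}|a|).\tag{5.4}$$

Since $|f|\lesssim|a|$, it follows that $|B|\lesssim\sigma^{-1/2}|a|$. The formula for $S$ follows from the formula for $f_\xi$, (5.1) and (4.1).

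*Step 3: matching.* In $Q_2(\sigma_0)$, the function $d=f-a_0e^{-k(\sigma-\sigma_0)}\ell_k$ satisfies $d_\sigma-\mathcal Ad=S$. By (3.4), $\|d\|\lesssim\sigma_0^{-1/8}|a_0|$. By Step 2,

$$|S|\lesssim\sigma_0^{-1/2}|a_0|\Big(1+\frac{\nu_-}{(\nu_-+\xi)^2}\Big).$$

The nonnegative function $\Gamma=\ln\frac3{\nu_-+\xi}+2(\sigma-\sigma_0+2)$ satisfies

$$\Gamma_\sigma-\mathcal A\Gamma\ge1+\frac{\nu_-}{(\nu_-+\xi)^2}.$$

Applying Lemma 3.3(a) to $(|d|-C\sigma_0^{-1/2}|a_0|\Gamma)_+$, we get $|d|\lesssim\sigma_0^{-1/8}|a_0|$ at the point $(\xi,\sigma)=(1/\sigma_0,\sigma_0)$. Together with (5.4), this gives (5.3). ∎

A direct integration gives $\int_0^\infty\theta_\xi\,d\xi=1$ and

$$\int_0^\infty\theta_\xi\ln\xi\,d\xi=\frac{\nu_1\ln\nu_1-\nu_2\ln\nu_2}{\nu_1-\nu_2}=1-\bar L.\tag{5.5}$$

The last equality defines $\bar L$, which lies between $L_1$ and $L_2$ by the mean value theorem. If $\nu_1=\nu_2$, the quotient is read as a limit and $\bar L=L_1$. With a fixed large lower limit of integration, we define

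$$\bar{\mathcal E}(\sigma)=\exp\Big(-\int^\sigma\frac{d\tau}{\bar L(\tau)-1-\gamma}\Big).$$

We define $\mathcal E_1$ in the same way, with $L_1$ in place of $\bar L$.

**Proposition 5.2.** *There is $C\neq0$ such that $B\sim C\,s^k\sigma^{-(1+H_k)/2}\,\bar{\mathcal E}$.*

*Proof.* Appendix B gives a function $G$, of polynomial growth at infinity, such that

$$(\mathcal A+k)G=-\ell_k,\qquad\langle G,\ell_k\rangle=0,\qquad G=\ln\xi+H_k+\gamma+O(\xi|\ln\xi|)\quad(\xi\to0).\tag{5.6}$$

Let $b=\langle f,G\rangle$. Since $f=O(\xi^2)$ at the origin, integration by parts produces no boundary terms, and

$$a'+ka=\langle S,\ell_k\rangle,\qquad b'+kb=-a+\langle S,G\rangle .$$

On $\xi\le1$ we evaluate the two integrals by (5.2) and (5.5), with an error $O(\nu\sigma^2|a|)$. On $\xi\ge1$ we use the Cauchy-Schwarz inequality and the bound $\bar v^2\lesssim\nu\sqrt\sigma e^{\xi/2}$, which follows from (4.2). This region contributes $O\big((\nu\sqrt\sigma\mathcal N)^{1/2}|a|\big)$.

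Put $r=\nu^{1/3}(1+\mathcal N)$, which is integrable in $\sigma$ by (3.4), and put $\Omega=\bar L-1-\gamma-H_k$. We have shown that

$$a'+ka=-B+O(r|a|),\qquad b'+kb=-a+\Omega B+O(r|a|).\tag{5.7}$$

Let $\varphi=b/a$. Since $G\perp\ell_k$, (3.4) gives $\varphi=O(\sigma^{-1/8})$. By (5.7),

$$\varphi'=-1+(\Omega+\varphi)B/a+O(r).$$

Because $\Omega=\sqrt{2\sigma}+O(1)$, this identity and (5.3) give $\varphi'=O(\sigma^{-1/8}+r)$. Solving the same identity for $B/a$, we therefore find

$$\frac Ba=\frac1\Omega+\frac{\varphi'}{\sqrt{2\sigma}}+O(\sigma^{-9/8}+r).$$

The integral $\int^\infty\varphi'\,\sigma^{-1/2}d\sigma$ converges, by integration by parts. The first equation in (5.7) then shows that $\ln|a|+k\sigma+\int^\sigma\Omega^{-1}$ has a finite limit. Finally,

$$\frac1\Omega=\frac1{\bar L-1-\gamma}+\frac{H_k}{2\sigma}+O(\sigma^{-3/2}),$$

and (5.3) completes the proof. ∎

**Proposition 5.3.** *If $W$ has finite order $k$, then $k\ge1$, and (1.4) and (1.5) hold.*

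*Proof.* Apply Proposition 5.2 to $q_1$, which has order $0$. By (2.3), $-dp_1/dt\sim C_1\sigma^{-1/2}\mathcal E_1$. The logarithmic derivative of the right side with respect to $\sigma$ tends to $0$. Integration from $t$ to $T$ therefore gives

$$p_1\sim C_1\,s\,\sigma^{-1/2}\mathcal E_1.\tag{5.8}$$

Next apply Proposition 5.2 to $W$ and divide by (5.8):

$$p_2/p_1-1\sim C\,s^{k-1}\sigma^{-H_k/2}\,\bar{\mathcal E}/\mathcal E_1.\tag{5.9}$$

Since $\bar L$ lies between $L_1$ and $L_2$,

$$\big|\big(\ln(\bar{\mathcal E}/\mathcal E_1)\big)'\big|\lesssim|p_2/p_1-1|/\sigma.\tag{5.10}$$

We know that $p_2/p_1\to1$, so $\bar{\mathcal E}/\mathcal E_1=\sigma^{o(1)}$. Then (5.9) forces $k\ge1$, and it gives $p_2/p_1-1=O(\sigma^{-1/4})$. The right side of (5.10) is thus integrable, and $\bar{\mathcal E}/\mathcal E_1$ has a positive limit. This proves (1.4).

For (1.5), we use $\xi W_{\xi\xi}=sW_t-(1+\bar v/2)W_\xi$. By (5.2) and (5.3), $|W_{\xi\xi}|\lesssim|B|/\nu^2$ for $\xi\le X$. Hence

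$$|\rho_1-\rho_2|=2|W_{zz}|\lesssim|p_2-p_1|/p_1^2 .\qquad∎$$

**Remark.** Relation (5.8) provides a check on the constants. If we insert $L_1=\sqrt{2\sigma}+\beta_0+o(1)$ and compare the coefficients of $\ln\sigma$, we get $\beta_0=2+\gamma$. This agrees with (1.2).

## 6. Existence and Finiteness of the Orders

**Proposition 6.1.** *Let $\rho_1$ be a collapse and $k\ge2$. For every $t_1$ close enough to $T$ there are collapses $\rho_2$, starting at $t_1$ and blowing up at $T$, for which $W$ has order $k$. The function $W(\cdot,t_1)$ can be taken arbitrarily small in $C^2$, with support in a fixed compact subset of $(0,\infty)$.*

*Proof.* By density, there are $\psi_0,\dots,\psi_k\in C_c^\infty(0,\infty)$ such that $\langle\psi_i,\ell_j\rangle=\delta_{ij}$ for $i,j\le k$, and

$$\Big\|\sum_{j\le k} y_j\psi_j\Big\|^2\le\frac43\sum_{j\le k} y_j^2\qquad\text{for all real }y_0,\dots,y_k .$$

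Put $\vartheta=1/(8k)$. Fix $n$ so large that $\eta=1$ on the supports of the $\psi_j$, and that $C\varepsilon\le\vartheta/4$ in Lemma 3.1 for $J=k-1$ and $J=k$. Let $\sigma_1$ be large and $t_1=T-e^{-\sigma_1}$.

For $y$ in the closed unit ball of $\mathbb R^k$ and small $\delta>0$, set

$$W(\cdot,\sigma_1)=\delta\Big(\psi_k+\sum_{j<k}y_j\psi_j\Big),\qquad\rho_2(\cdot,t_1)=\rho_1(\cdot,t_1)-2W_{zz}.$$

This datum is positive and has the same mass as $\rho_1$. Let $\rho_2$ be the corresponding solution. Its blowup time $T_2$ is not yet known. At time $\sigma_1$ we have $\kappa_k\ge3/4$. If $|y|=1$, we also have $\kappa_{k-1}\ge3/8>\vartheta$.

*The bound $\|W\|\le s^{3/2}$ implies $(\mathrm H_n)$.* Let $\phi_-$ and $\phi_+$ be smooth probability densities supported in $(e^{-2n}/2,e^{-2n})$ and $(n,2n)$. By monotonicity, the values of $v_2$ on $[e^{-2n},n]$ lie between $\int v_2\phi_-$ and $\int v_2\phi_+$. Since $v_1-v_2=W_\xi/4s$, these averages differ from those of $v_1$ by at most $C_n\|W\|/s$. The claim follows from (2.6) for $\rho_1$, provided $\sigma_1$ is large.

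*The same bound prevents $\rho_2$ from blowing up before $T$.* Suppose it holds up to $T_2<T$. Theorem A gives $\liminf_{t\to T_2}v_2(z,t)\ge0$ for each $z>0$. By (4.1), $v_1\le-1$ for $\xi\le\nu_1$. Hence $\liminf_{t\to T_2}\|W\|\gtrsim s\nu_1^{3/2}$, with $s=T-T_2$. This exceeds $s^{3/2}$ if $\sigma_1$ is large.

Let $\sigma^*(y)\in[\sigma_1,\infty]$ be the first time at which $\kappa_{k-1}\ge\vartheta$. Before this time, as long as $(\mathrm H_n)$ holds, (3.2) gives $(\ln\|W\|)'\le-7/4$. For small $\delta$, a continuity argument therefore shows that $\rho_2$ exists and $\|W\|\le\frac12s^{3/2}$ up to $\sigma^*$. If $\sigma^*$ is finite, $(\mathrm H_n)$ holds slightly beyond it.

By (3.3), $\kappa_{k-1}'>0$ whenever $\kappa_{k-1}=\vartheta$. If $\sigma^*(y)$ were finite for all $y$, it would thus be continuous in $y$. The map sending $y$ to the normalized vector $(c_0,\dots,c_{k-1})(\sigma^*(y))$ would then retract the ball onto its boundary, which is impossible. So $\sigma^*(y)=\infty$ for some $y$.

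For this $y$ we have $T_2\ge T$. If $T_2>T$, then $v_2\to-4$ for bounded $\xi$, contrary to $(\mathrm H_n)$. Hence $T_2=T$. For all $\sigma\ge\sigma_1$ we have $\kappa_{k-1}<\vartheta$, and $\kappa_k\ge3/4$ by (3.3). So $W$ has order $k$. ∎

**Proposition 6.2.** *If $\rho_1\ne\rho_2$ are collapses, then $W$ has finite order.*

*Proof.* Write $W_{ij}=V_i-V_j$, and suppose that $W_{12}$ has order $\infty$. Away from $z=0$, the functions $m_i$ are bounded solutions of a locally uniformly parabolic equation. So $W_{12}$ extends smoothly to $z>0$, $t=T$. By backward uniqueness, $W_{12}(z_0,T)\neq0$ for some $z_0>0$. Hence $|W_{12}(z_0,t)|\ge\delta_0>0$ for $t$ near $T$.

By the zero number theorem, for all $t$ near $T$ the function $W_{12}/z^2$ has a constant finite number $Z$ of zeros in $[0,z_0]$. All of them are simple, and none lies at the origin.

Choose $k>\max(Z,1)$. Proposition 6.1 gives a collapse $\rho_3$, starting at such a time $t_1$, for which $W_{13}$ has order $k$. We take $W_{13}(\cdot,t_1)$ so small that $|W_{13}(\cdot,t_1)|\le\delta_0/2$, and that $W_{32}=W_{12}-W_{13}$ also has exactly $Z$ zeros in $(0,z_0]$ at time $t_1$, all simple.

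By the maximum principle for (2.2), $|W_{13}|\le\delta_0/2$ at all later times. So $W_{32}(z_0,t)\ne0$, and $W_{32}$ has at most $Z$ zeros in $(0,z_0]$ for $t_1\le t<T$.

On the other hand, let $a$ be the amplitude of $W_{13}$. Then $\|W_{12}\|=o(|a|)$, so $W_{32}/a\to-\ell_k$ in the norm $\|\cdot\|$. Since $\ell_k$ changes sign $k$ times, $W_{32}$ has at least $k>Z$ zeros in $(0,z_0]$ for $t$ near $T$. This is a contradiction. ∎

## 7. Proof of the Main Theorems

*Proof of Theorem 1.2.* Propositions 5.3 and 6.2 give (1.4) and (1.5). Proposition 6.1 realizes every $k\ge2$. It remains to realize $k=1$.

By (1.4), the limit

$$\mathcal D(\rho_1,\rho_2)=\lim_{\sigma\to\infty}\sqrt\sigma\,\ln(p_2/p_1)$$

exists for every pair of collapses. It vanishes exactly when $\rho_1=\rho_2$ or $k\ge2$. It also satisfies $\mathcal D(\rho_1,\rho_3)=\mathcal D(\rho_1,\rho_2)+\mathcal D(\rho_2,\rho_3)$.

Let $\mu\ne1$ and $h=2\ln\mu$. The function $L$ of $\rho^\mu$ is $L(\sigma+h)$, so

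$$L(\sigma+h)-L(\sigma)=-\big(\mathcal D(\rho,\rho^\mu)+o(1)\big)\sigma^{-1/2}.$$

We sum this relation along an arithmetic progression of step $|h|$ and compare with $L\sim\sqrt{2\sigma}$. The result is

$$\mathcal D(\rho,\rho^\mu)=-\sqrt2\,\ln\mu.\tag{7.1}$$

Hence the pair $\rho,\rho^\mu$ has $k=1$. ∎

*Proof of Theorem 1.1.* The scale of $\rho_*^\mu$ is $\mu\Lambda(s/\mu^2)$. By (7.1),

$$\mathcal D(\rho,\rho_*^\mu)=\mathcal D(\rho,\rho_*)-\sqrt2\ln\mu,$$

which vanishes for exactly one $\mu$. For this $\mu$, either $\rho=\rho_*^\mu$ or (1.4) holds with $k\ge2$. Since $H_2=3/2$, this gives (1.3). For any other $\mu$ we have $k=1$, and (1.3) fails.

For optimality, take a pair $\rho_1,\rho_2$ with $k=2$. Suppose that both satisfy (1.3) with $o$ in place of $O$, for some function $\Lambda$ and lengths $\mu_1,\mu_2$. Then the scales of $\rho_1$ and $\rho_2^{\mu_1/\mu_2}$ have ratio $1+o(s\sigma^{-3/4})$. Since $\mathcal D(\rho_1,\rho_2)=0$, (7.1) forces $\mu_1=\mu_2$. Thus $\lambda_2/\lambda_1=1+o(s\sigma^{-3/4})$, which contradicts (1.4). ∎

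## Appendix A. Proof of Lemma 3.3

(a) Write $\xi=|y|^2/4$ with $y\in\mathbb R^2$, so that $\mathcal A=\Delta_y-\frac12y\cdot\nabla_y$. Test the inequality with $g^{r-1}\phi^2$, where $r\ge2$ and $\phi$ is a cutoff that is constant in $\xi$ near $\xi=0$. Since $g$ vanishes at $\xi=0$ and $\bar v_\xi\ge0$,

$$\int\bar v\,g_\xi g^{r-1}\phi^2d\xi=-\frac1r\int(\bar v\phi^2)_\xi\,g^r\,d\xi\le\frac{2K}r\int g^r\phi|\phi_\xi|\,d\xi .$$

So $g$ satisfies the Caccioppoli inequalities of a subsolution of the planar heat equation with bounded drift. Moser's iteration and the usual interpolation from $L^2$ to $L^1$ give the claim [Li, Chapter VI]. If the drift term is absent, no boundary condition is needed. The use of the sign of the divergence of a singular drift is known; see [NU].

(c) Rescale the cylinder $[0,4p]\times[t-4p,t]$ to unit size. By (2.6), the rescaled functions $m_i/z$ are bounded on a larger cylinder. On $\mathbb R^4$ they solve $u_t=\Delta u+u(x\cdot\nabla u+2u)$, so their derivatives are bounded too. Thus the rescaled equation (2.4) has uniformly smooth coefficients.

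The function $p^2Y/z^2$ solves this equation with the source $p^3F/z^2$. The volume element of $\mathbb R^6$ is a multiple of $z^2dz$, so the mean of $p^2|Y|/z^2$ is at most $C\sup|Y|$. The interior $L^1$ to $L^\infty$ estimate gives (c).

(b) Part (a), applied to $|f|$, gives $|f|\lesssim A$ on every fixed range of $\xi$.

For $z\le p$, we apply (c) with $F=0$, together with interior Schauder estimates for (2.4). For $g=f/z^2$ this gives

$$|g|+p|g_z|+p|g_t|\lesssim A/p^2 .$$

For $p\le z\le4Xs$, we rescale the cylinder $[z/2,2z]\times[t-z,t]$ to unit size. Its length in $\sigma$ is bounded. There the $m_i$ are bounded solutions of a uniformly parabolic equation, so $\bar v$ is uniformly smooth. Schauder estimates give $z|f_z|+z|f_t|\lesssim A$. These bounds imply (b). ∎

## Appendix B. The Logarithmic Test Function

We show that (5.6) holds for

$$G=\ell_k\ln\xi+\sum_{j<k}\frac2{k-j}\,\ell_j+(\gamma-H_k)\,\ell_k .$$

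Direct differentiation gives $(\mathcal A+k)(\ell_k\ln\xi)=2\partial_\xi\ell_k-\ell_k$. Since $\partial_\xi\ell_k=-\sum_{j<k}\ell_j$, we obtain $(\mathcal A+k)G=-\ell_k$. The expansion at the origin follows from $\ell_j(0)=1$.

For the orthogonality, we differentiate at $\alpha=0$ the normalization of the generalized Laguerre polynomials,

$$\int_0^\infty\big(\ell_k^{(\alpha)}\big)^2\xi^\alpha e^{-\xi}d\xi=\frac{\Gamma(k+\alpha+1)}{k!}.$$

The polynomial $\partial_\alpha\ell_k^{(\alpha)}$ has degree less than $k$, so it is orthogonal to $\ell_k$. Hence $\langle\ell_k\ln\xi,\ell_k\rangle=H_k-\gamma$, and $\langle G,\ell_k\rangle=0$. ∎
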